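# The information in the eigenvalues of real Wishart correlation matrices: a phase transition and the optimality of the exact likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how much information the eigenvalues of a real Wishart matrix carry about the population eigenvalues. Let the dimension $p$ and the sample size $n$ satisfy $p/n\to\gamma$, and let the $p$ population eigenvalues range freely over $[1,\kappa]$. The information has order $\log^2 n$ if $\kappa<1+\sqrt\gamma$, and order $\sqrt n$ if $\kappa>1+\sqrt\gamma$. The same quantity controls the maximizer of the exact eigenvalue likelihood. We show that this one estimator is, at high confidence, within a factor two of the best possible accuracy for every function of the population spectrum. The proofs work with the integral over the orthogonal group without evaluating it.

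## 1 Introduction

Correlations measured from time series of finite length are dressed by noise. The practical reason for studying correlated Wishart matrices is to learn what the measured eigenvalues reveal about the true ones. For real data the likelihood contains an integral over the orthogonal group, which James expanded in zonal polynomials [1,2]. Recher, Kieburg, Guhr and Zirnbauer [3] bypassed this integral by supersymmetry and obtained the exact one-point function. Inference, however, is governed by the joint law of all eigenvalues.

That law has been analyzed in several regimes. For fixed $p$, classical parametric theory gives information $\frac p2\log n+O(1)$ [4]. For $p/n\to\gamma$, a single population eigenvalue on a white background produces an outlier exactly when it exceeds $1+\sqrt\gamma$ [5,6]. Below that value the likelihood ratio has a non-degenerate limit [7]. For general spectra, consistent estimators have been built from the Marchenko–Pastur equation and from moments [8–10]. These results do not determine the total information when all $p$ parameters are unknown. To our knowledge, even consistency of the maximum likelihood estimator was open in that setting.

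We settle both questions. The information is far smaller than the number of parameters, and its order jumps at the outlier threshold. The maximum likelihood estimator competes with all other estimators simultaneously. The second statement is modelled on the theorem of Acharya, Das, Orlitsky and Suresh for profile maximum likelihood on discrete alphabets [11], sharpened in [12]. Their proof counts the finitely many possible observations. For continuous spectra we need a substitute, Proposition 4.

Section 2 contains the definitions and the results. In Sec. 3 we reduce the ensemble to independent blocks, in each of which the group integral depends on only a few moments. Sections 4 and 5 give the upper and lower bounds. Section 6 is a summary.

## 2 Formulating the problem

We introduce the likelihood in Sec. 2.1 and state the results in Sec. 2.2.

### 2.1 Ensemble and exact likelihood

Let $Z$ be a $p\times n$ matrix of independent real standard Gaussians, with $p=p(n)$ and $p/n\to\gamma\in(0,\infty)$. Put $W=\Lambda^{1/2}Z$, where $\Lambda$ is diagonal. Let $P_\Lambda$ be the law of the eigenvalues $\lambda$ of $WW^T$. With normalized Haar measure, define
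$$\Phi(A,B)=\int_{\mathrm O(m)}\exp\operatorname{tr}(AOBO^T)\,dO .$$
We identify vectors with diagonal matrices. The exact likelihood relative to the white ensemble is
$$f_\Lambda(\lambda)=\frac{dP_\Lambda}{dP_1}(\lambda)=(\det\Lambda)^{-n/2}\,\Phi\big(\tfrac12(1-\Lambda^{-1}),\lambda\big).$$

For $\kappa>1$ let $\Theta_\kappa=\{1\le\Lambda_1\le\dots\le\Lambda_p\le\kappa\}$. For $0<\rho<\sqrt\gamma$ let $\Theta_{\kappa,\rho}$ be the subset on which
$$\frac1n\sum_{j=1}^p\frac{\Lambda_j^2}{(|\Lambda_j-\Lambda_i|+\rho)^2}\ge1\qquad\text{for every }i. \tag{1}$$
This condition excludes outliers, with margin $\rho$. It holds, for example, if every $\Lambda_i$ has at least $4\rho^2n$ eigenvalues within distance $\rho$. For small $\rho$ it therefore covers spectra with multiplicities proportional to $p$, and spectra with a density bounded below.

Since $(|\Lambda_j-\Lambda_i|+\rho)/\Lambda_j\le\kappa-1+\rho$, we have for large $n$
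$$\Theta_{\kappa,\rho}=\Theta_\kappa\qquad\text{if }\kappa+\rho<1+\sqrt\gamma. \tag{2}$$

Throughout, $n$ is sufficiently large. Positive constants $c,C$ may change from line to line and depend only on $\gamma,\kappa,\rho$. In Sec. 3 they are absolute. The operator norm is $\|\cdot\|$.

### 2.2 Information and maximum likelihood

For a class $\Theta$ of spectra put
$$\mathcal I(\Theta)=\sup I(\Lambda;\lambda),\qquad \mathcal R(\Theta)=\log\int\sup_{\Lambda\in\Theta}f_\Lambda\,dP_1 .$$
The first supremum runs over priors on $\Theta$, and $I$ denotes mutual information. The second quantity is Shtarkov's minimax regret [13]. Every $P_\Lambda$ has relative entropy at most $\mathcal R$ with respect to the probability measure proportional to $(\sup f_\Lambda)\,P_1$. Hence $\mathcal I\le\mathcal R$.

**Theorem 1.** *The quantities $\mathcal I(\Theta_\kappa)$ and $\mathcal R(\Theta_\kappa)$ are bounded above and below by positive constant multiples of*
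$$\begin{cases}\log^2n,&1<\kappa<1+\sqrt\gamma,\\ \sqrt n,&\kappa>1+\sqrt\gamma.\end{cases}$$
*For every $\kappa>1$, both $\mathcal I(\Theta_{\kappa,\rho})$ and $\mathcal R(\Theta_{\kappa,\rho})$ have order $\log^2n$.*

In the remaining statements, $(\Theta,N)$ is either of the pairs
$$\big(\Theta_\kappa,\;e^{C\sqrt n}\big),\qquad\big(\Theta_{\kappa,\rho},\;e^{C\log^2n}\big),$$
with $C$ sufficiently large. Let $\hat\Lambda$ be any measurable maximizer of $f_\Lambda(\lambda)$ over the compact set $\Theta$.

**Theorem 2.** *Let $F$ be a Borel map from $\Theta$ to a separable metric space with metric $d$. Suppose some estimator $\hat F$, based on the full data matrix, satisfies*
$$\mathbb P\big(d(\hat F,F(\Lambda))>\varepsilon\big)\le\delta$$
*for every covariance matrix with spectrum $\Lambda\in\Theta$. Then, for every $\Lambda\in\Theta$,*
$$P_\Lambda\big(d(F(\hat\Lambda),F(\Lambda))>2\varepsilon\big)\le4N\sqrt\delta .$$

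Thus, if some estimator of $F$ has sub-Gaussian error at scale $\sigma$, then $F(\hat\Lambda)$ has error $O(\sigma\log n)$ on $\Theta_{\kappa,\rho}$ and $O(\sigma n^{1/4})$ on $\Theta_\kappa$. As an example, let $h_\Lambda(t)=p^{-1}\sum_j\log(1+t\Lambda_j)$.

**Corollary 3.** *There is $t_0>0$ such that, for every $\Lambda\in\Theta$, with probability at least $1-1/N$,*
$$\sup_{0\le t\le t_0}|h_{\hat\Lambda}(t)-h_\Lambda(t)|\le\frac{C\sqrt{\log N}}n,\qquad \frac1p\sum_j|\hat\Lambda_j-\Lambda_j|\le\frac C{\log n}.$$

Theorem 2 and the upper bounds in Theorem 1 come from one inequality.

**Proposition 4.** *For every $\mathcal F\subset\Theta$ and every event $A$,*
$$\int_A\sup_{\Lambda\in\mathcal F}f_\Lambda\,dP_1\le N\sup_{\Lambda\in\mathcal F}P_\Lambda(A)^{1/2}. \tag{3}$$

## 3 Passing to blocks

Section 3.1 shows that $\log\Phi$ is analytic at small coupling. In Sec. 3.2 we use this to cover the laws of a single block. The blocks are assembled in Sec. 3.3.

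### 3.1 The group integral at small coupling

Real small couplings are treated in [14]. For the unitary group, complex zeros are discussed in [15,16]. We need the following auxiliary statement for the orthogonal group, and prove it by a heat flow argument of Bakry–Émery type.

**Lemma 5.** *Let $m\ge4$, let $A$ be complex diagonal and let $B$ be symmetric. If $\|A\|\|B\|\le m/1000$, then $\Phi(A,B)\ne0$.*

*Proof.* Since $A$ commutes with diagonal sign matrices, we may integrate over $\mathrm{SO}(m)$. Let
$$\mathcal T_r=\{g\in\mathrm{SO}(m,\mathbb C):\|g\|\le e^r\}.$$
This set is compact and invariant under multiplication by $\mathrm{SO}(m)$. It consists of the products $ke^{iX}$ with $k\in\mathrm{SO}(m)$ and $X$ real antisymmetric, $\|X\|\le r$.

The matrices $X_\alpha=E_{ij}-E_{ji}$, $i<j$, are orthonormal for the invariant bilinear form $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$. Write $\partial_X$ for differentiation along $ge^{sX}$, and set $L=\sum_\alpha\partial_{X_\alpha}^2$. Let $u_t$ be the right convolution of $u_0(g)=\exp\operatorname{tr}(AgBg^T)$ with the heat kernel of $L$ on $\mathrm{SO}(m)$. Then $u_t$ is holomorphic and $\partial_tu=Lu$.

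Where $u\ne0$, define $v=\sum_\alpha v_\alpha X_\alpha$ by $v_\alpha=\partial_{X_\alpha}u/u$. We have
$$\partial_{X_\alpha}v_\beta-\partial_{X_\beta}v_\alpha=\langle v,[X_\alpha,X_\beta]\rangle,\qquad \sum_\alpha[X_\alpha,[X_\alpha,v]]=-2(m-2)v.$$
Also, $L$ commutes with each $\partial_X$, and $\langle v,[X,v]\rangle=0$. It follows that
$$\partial_tv=Lv+2\partial_vv,\qquad \sum_\alpha[X_\alpha,\partial_{X_\alpha}v]=(m-2)v. \tag{4}$$
Therefore $w_\alpha(s)=e^{sX_\alpha/2}\,v(ge^{sX_\alpha})\,e^{-sX_\alpha/2}$ satisfies
$$\sum_\alpha w_\alpha''(0)=Lv+\tfrac{m-2}2\,v. \tag{5}$$

Put $\mu=m/8$ and $r(t)=e^{-\mu t}$. We claim that for all $t\ge0$,
$$u_t\ne0\quad\text{and}\quad\|v_t\|<\tfrac\mu4e^{-\mu t}\qquad\text{on }\mathcal T_{r(t)}. \tag{6}$$
At $t=0$ we have $v=-2[B,g^TAg]$, so $\|v\|\le4e^2m/1000<\mu/4$.

Suppose (6) first fails at time $T>0$. Before $T$, the bound on $v$ makes the values of $|u_t|$ on $\mathcal T_{r(T)}$ uniformly comparable. A zero of $u_T$ there would force $u_T\equiv0$ on $\mathrm{SO}(m)$, which is impossible because the heat semigroup is injective. Hence $\|v_T\|\le h:=\frac\mu4e^{-\mu T}$ on $\mathcal T_{r(T)}$, with equality at some $g$.

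Choose unit vectors $\xi,\xi'$ with $\xi^*v_T(g)\xi'=h$. Since $\|w_\alpha(s)\|\le h$ for real $s$, Eq. (5) gives
$$\operatorname{Re}\xi^*(Lv)\xi'\le-\tfrac{m-2}2h\le-\tfrac m4h. \tag{7}$$
For small $s\ge0$, the point $g_s=ge^{2sv_T(g)}$ lies in $\mathcal T_{r(T-s)}$, because $r(T-s)-r(T)\ge4sh$. Thus $\operatorname{Re}\xi^*v_{T-s}(g_s)\xi'\le he^{\mu s}$, with equality at $s=0$. Differentiating and using (4) yields $-\operatorname{Re}\xi^*(Lv)\xi'\le\mu h$. This contradicts (7), and (6) follows.

By (6), $u_t(k)/u_t(1)\to1$ uniformly on $\mathrm{SO}(m)$. The Haar integral of $u_t$ equals $\Phi(A,B)$ for every $t$, so $\Phi(A,B)\neq0$. ∎

### 3.2 A single block

Call a set of probability measures a *bracket of weight $L$* if there is a finite measure $E$ such that every member $P$ satisfies
$$P\le E,\qquad E\ll P,\qquad\int(dE/dP)^2\,dP\le L.$$
Then $L\ge1$. By Cauchy–Schwarz,
$$E(A)^2\le L\,P(A)\qquad\text{for every member }P. \tag{8}$$
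The *cost* of a covering by brackets is the sum of their weights. Costs add under unions of families and multiply under independent products. By Jensen's inequality, they do not increase when a fixed measurable map is applied.

Let $H$ be the symmetric part of an $m\times m$ standard Gaussian matrix. For $a\in\mathbb R^m$, let $Q_a$ be the law of $Y=OaO^T+H$, with $O$ an independent Haar orthogonal matrix. Its density relative to $Q_0$ is
$$q_a(Y)=e^{-|a|^2/2}\,\Phi(a,Y).$$
Fix $b=10^{-4}/4$.

**Lemma 6.** *The family $\{Q_a:a\in[-u,u]^m\}$ has a covering of cost at most*

1. *$\exp(C\log^2(2m))$, if $u=b\sqrt m$;*
2. *$e^{Cu}$, if $u\ge1$ and $\log(1+m)\le u\le1+\log(1+m)$.*

*Proof.* If $m$ is bounded, so is $u$, and $|\log(q_a/q_{a'})|\le C(1+\|Y\|)$. The whole family is then a bracket of bounded weight. We may therefore assume that $m$ is large and $1\le u\le b\sqrt m$.

*Truncating the matrix.* Let $D$ be the Frobenius distance from $Y$ to the symmetric matrices of norm at most $5\sqrt m$. Since $\mathbb E\|H\|\le2\sqrt m$, we have $Q_a(D=0)\ge1/2$. The law of $D$ does not depend on $O$. Gaussian isoperimetry therefore gives $Q_a(D>t)\le e^{-t^2/2}$, and so
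$$\mathbb E_{Q_a}e^{D^2/4}\le2. \tag{9}$$
Let $\bar Y$ be $Y$ with its eigenvalues clipped to $[-10\sqrt m,10\sqrt m]$. The inequality $(x-y)_+\le x^2/(4y)$ bounds the trace norm of $Y-\bar Y$ by $D^2/(20\sqrt m)$. Consequently
$$|\log\Phi(a,Y)-\log\Phi(a,\bar Y)|\le D^2/20. \tag{10}$$

*Truncating the logarithm.* This step follows Barvinok's interpolation method [17]. By Lemma 5, $\psi(z)=\log\Phi(z,\bar Y)$ is holomorphic for $\|z\|_\infty\le U:=4b\sqrt m$. There $\operatorname{Re}\psi\le m^2$, and $\psi(0)=0$. The Borel–Carathéodory inequality bounds its homogeneous parts:
$$|\psi_k(z)|\le2m^2(\|z\|_\infty/U)^k.$$
Set $K=\lceil2\log m/\log(U/u)\rceil$, so that $2\le K\le3\log m$. Then $\psi_{\le K}=\sum_{k\le K}\psi_k$ differs from $\psi$ by at most $1$ for $\|z\|_\infty\le u$. It is bounded by $2m^2$ for $\|z\|_\infty\le2u$. By symmetry it is a polynomial in the power sums
$$p_j(z)=\sum_i(z_i/u)^j,\qquad j\le K.$$

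*Comparing two spectra.* Suppose $a,a'\in[-u,u]^m$ and the numbers $\delta_j=p_j(a')-p_j(a)$ satisfy
$$|\delta_j|\le\eta:=m^{-2}32^{-K},\qquad j\le K. \tag{11}$$
Let $\Pi(w)=\prod_{i\le K}(1-a_iw/u)$. For $|\zeta|\le2m^2$, let $\Pi_\zeta$ be the Taylor polynomial of order $K$ of
$$\Pi(w)\exp\Big(-\zeta\sum_{j\le K}\delta_jw^j/j\Big).$$
The absolute values of the coefficients of $\Pi_\zeta-\Pi$ sum to at most $2^K(e^{2m^2K\eta}-1)<2^{-K}$. On $|w|\le1/2$ we have $|\Pi|\ge2^{-K}$, so $\Pi_\zeta$ has no zero there. Thus $\Pi_\zeta(w)=\prod_{i\le K}(1-z_iw/u)$ with $|z_i|<2u$.

The vector $z=(z_1,\dots,z_K,a_{K+1},\dots,a_m)$ satisfies $p_j(z)=p_j(a)+\zeta\delta_j$ for $j\le K$. Hence $\psi_{\le K}(z)$ is a polynomial in $\zeta$, bounded by $2m^2$ on $|\zeta|\le2m^2$. By the Schwarz lemma its values at $0$ and $1$ differ by at most $2$. So $|\psi(a)-\psi(a')|\le4$. Together with (10) and the case $j=2$ of (11), this gives
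$$|\log(q_a/q_{a'})|\le5+D^2/10. \tag{12}$$

*Counting.* Partition $[-m,m]^K$ into cubes of side at most $\eta$, and group the vectors $a$ according to the cube containing $(p_1,\dots,p_K)$. By (9) and (12), each group is a bracket of weight $2e^{10}$, with $E=(\sup q_a)\,Q_0$. There are at most $(2m/\eta+1)^K\le e^{CK\log m}$ groups. In case 1 we use $K\le3\log m$. In case 2 we have $K\le5$ and $\log m\le u$. ∎

### 3.3 Rectangular matrices

Let $q=\min(p,n)$. For $s\in[0,\infty)^q$, let $M_s$ be the law of the singular values of $\operatorname{diag}(s)+Z$, where $\operatorname{diag}(s)$ is $p\times n$.

Call $s$ *$k$-clustered* if its indices split into at most $k$ groups, each group $G$ having all its entries within $b\sqrt{|G|}$ of some integer $x_G$.

**Lemma 7.** *Let $\ell\ge1$ be an integer. The family $\{M_s:s\in[0,\ell)^q\}$ has a covering of cost at most $e^{C(\ell+\log n)}$. Its $k$-clustered part has a covering of cost at most $e^{Ck(\log^2n+\log\ell)}$.*

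*Proof.* Fix group sizes $m_G$, centres $x_G$ and radii $u_G$, and consider the vectors $s$ admitting such a grouping. We may order $s$ so that the groups are consecutive. Replace each diagonal block $s_G$ by
$$x_G+O_G(s_G-x_G)O_G^T,$$
with independent Haar matrices $O_G$. By orthogonal invariance of $Z$, this does not change $M_s$.

After subtraction of the centres, the symmetric parts of the noisy blocks are independent, with laws $Q_{s_G-x_G}$. The rest of the matrix is independent noise whose law does not involve $s$. The cost for this grouping is therefore at most the product of the block costs.

For clustered vectors there are at most $(Cn\ell)^{Ck}$ lists of sizes and centres. Lemma 6(1) gives the second assertion.

For the first assertion start at $x=0$. Let $u$ be the least positive integer such that the number $m$ of entries in $[x,x+u)$ satisfies $\log(1+m)\le u$. Minimality gives $u\le1+\log(1+m)$. Make these entries a group with centre $x$, replace $x$ by $x+u$, and continue until $x\ge\ell$. Empty groups cost $1$.

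The lengths $u$ sum to at most $\ell'=\ell+1+\log(1+q)$. A length $u$ allows at most $e^u$ values of $m$, so there are at most $(2e)^{\ell'}$ lists of pairs $(u,m)$. By Lemma 6(2), each list costs at most $e^{C\ell'}$. ∎

## 4 Upper bounds

Section 4.1 shows that condition (1) forces clustering. We prove Proposition 4 in Sec. 4.2 and Theorem 2 in Sec. 4.3.

As is customary in universality proofs, we split off a Gaussian component:
$$W\overset{\text{law}}=W'+\sqrt\tau\,Z,\qquad W'=(\Lambda-\tau)^{1/2}Z',$$
where $Z'$ is an independent copy of $Z$. We take $\tau=1/2$ for $\Theta_\kappa$, and $\tau=\rho/(2\kappa+2\rho)$ for $\Theta_{\kappa,\rho}$. Let $w_\Lambda$ be the law of the ordered singular values $s$ of $W'/\sqrt\tau$. Up to a fixed change of variables,
$$P_\Lambda=\int M_s\,dw_\Lambda(s). \tag{13}$$

### 4.1 Spectra without outliers

We use the following known facts. Suppose the population eigenvalues stay in a compact subset of $(0,\infty)$ and their empirical laws $\pi_n$ converge to $\pi$.

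**(A)** The spectral law of the $n\times n$ Gram matrix, divided by $n$, converges to a law $\nu$ [18]. For $\operatorname{Im}z>0$, put $m(z)=\int(t-z)^{-1}d\nu(t)$ and $\omega=-1/m(z)$. Then
$$z=V(\omega):=\omega+\gamma\int\frac{t\omega}{\omega-t}\,d\pi(t).$$

**(B)** A point $x>0$ lies outside $\operatorname{supp}\nu$ exactly when $x=V(\omega)$ for a real $\omega\notin\{0\}\cup\operatorname{supp}\pi$ with $V'(\omega)>0$. In that case $\omega=-1/m(x)$ [19].

**(C)** Define $V_n,\nu_n$ in the same way from $p/n$ and $\pi_n$. If a fixed neighbourhood of a compact interval in $(0,\infty)$ avoids $\operatorname{supp}\nu_n$ for large $n$, then with probability tending to one the interval contains no eigenvalue [20].

**Lemma 8.** *There are $k$ and $c>0$ such that $w_\Lambda(s\text{ is not }k\text{-clustered})\le e^{-cn}$ for all $\Lambda\in\Theta_{\kappa,\rho}$.*

*Proof.* The spectrum $\Lambda-\tau$ lies in $[1/2,\kappa]$ and satisfies (1) with $\rho/2$ in place of $\rho$. Indeed, $\Lambda_j-\tau\ge(1-\tau)\Lambda_j$, while $d+\rho/2\le(1-\tau)(d+\rho)$ for $0\le d\le\kappa$.

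If the lemma fails, there are $n_j\to\infty$ and spectra for which $s$ fails to be $j$-clustered with probability greater than $e^{-n_j/j}$. Pass to a subsequence along which the empirical laws of $\Lambda-\tau$ converge to $\pi$, and their supports converge in the Hausdorff metric to a set $\mathcal K\supset\operatorname{supp}\pi$.

Taking imaginary parts in (A) gives $\gamma\int t^2|\omega-t|^{-2}d\pi<1$. Comparison with the limit of (1) shows that
$$\operatorname{dist}(\omega(z),\mathcal K)\ge\rho/2. \tag{14}$$

*No eigenvalues away from the support.* Let $x>0$ lie outside $\operatorname{supp}\nu$. By (14), $V_n\to V$ uniformly in a complex neighbourhood of $\omega(x)$. By (B), a fixed neighbourhood of $x$ avoids $\operatorname{supp}\nu_n$ for large $n$. Thus (C) applies near $x$.

*Enough mass near the support.* Let $x>0$ lie in $\operatorname{supp}\nu$. We claim that
$$\limsup_{r\downarrow0}\ r^{-2}\,\nu\big((x-r,x+r)\big)=\infty. \tag{15}$$
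Otherwise $m(x+i\eta)=m_0+O(\eta\log(1/\eta))$ with $m_0$ real, and (A) forces $m_0\ne0$. By (14), $V$ is analytic at $\omega_0=-1/m_0$. The identity $i\eta=V(\omega(x+i\eta))-V(\omega_0)$ then forces $V'(\omega_0)\ne0$. So $\omega(z)$ agrees with the local inverse of $V$, which is real on the real axis. Hence $x\notin\operatorname{supp}\nu$, a contradiction.

*Passing to singular values.* Let $\tilde\nu$ be the limit of $n^{-1}\sum_{i\le q}\delta_{s_i/\sqrt n}$. Each $s_i$ is within constant factors of the corresponding singular value of $Z'$. In particular, $\max s_i/\sqrt n$ stays bounded.

If $\gamma\ne1$, then $\min s_i/\sqrt n$ stays bounded away from zero with probability tending to one. If $\gamma=1$, the quarter-circle law gives $\tilde\nu([0,r))\ge cr$ for small $r$. In both cases $\tilde\nu$ satisfies (15) at every point of its support, and
$$\max_i\operatorname{dist}(s_i/\sqrt n,\operatorname{supp}\tilde\nu)\to0$$
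in probability.

Put $\bar s_i=\mathbb Es_i/\sqrt n$. Gaussian concentration gives
$$\mathbb P\big(\max_i|s_i/\sqrt n-\bar s_i|>r\big)\le2qe^{-cr^2n}. \tag{16}$$
So the deterministic numbers $\bar s_i$ also have limit distribution $\tilde\nu$, and they approach its support uniformly.

*Forming the groups.* Cover $\operatorname{supp}\tilde\nu$ by finitely many open intervals, each having mass greater than $25r^2/b^2$, where $r$ is its radius. Select disjoint ones $J_1,\dots,J_k$, with radii $r_l$, whose threefold enlargements cover the support. Put $i$ in $G_l$ if $\bar s_i\in J_l$. Assign every other index to an enlarged interval containing $\bar s_i$. For large $n$ we have $b\sqrt{|G_l|}\ge5r_l\sqrt n$.

Apply (16) with $r=\min r_l$. Outside an exponentially unlikely event, all $s_i$ with $i\in G_l$ lie within $4r_l\sqrt n+1\le5r_l\sqrt n$ of one integer. Thus $s$ is $k$-clustered, contrary to the choice of the sequence. ∎

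### 4.2 Proof of Proposition 4

Partition the space of vectors $s$ into countably many Borel cells $\alpha$, each contained in a bracket with measure $E_\alpha$ and weight $L_\alpha$. By (13), every $P_\Lambda$ with $\Lambda\in\mathcal F$ is dominated by
$$\sum_\alpha\Big(\sup_{\Lambda\in\mathcal F}w_\Lambda(\alpha)\Big)E_\alpha .$$
So is $(\sup_{\mathcal F}f_\Lambda)P_1$, since by continuity the supremum may be taken over a countable subset.

By (8) and (13), $w_\Lambda(\alpha)E_\alpha(A)^2\le L_\alpha P_\Lambda(A)$. Therefore (3) holds as soon as
$$N\ge\sum_\alpha L_\alpha\,\sup_{\Lambda\in\Theta}w_\Lambda(\alpha)^{1/2}. \tag{17}$$

We take the cells from Lemma 7. For a large enough $\ell_0=\lceil C\sqrt n\rceil$, the region $\ell-1\le\max s_i<\ell$ has probability at most $e^{-c\ell^2}$ whenever $\ell>\ell_0$. These regions contribute at most
$$\sum_{\ell>\ell_0}e^{C(\ell+\log n)-c\ell^2/2}\le1$$
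to (17). The region $\max s_i<\ell_0$ contributes at most $e^{C\sqrt n}$. This proves (3) for $\Theta_\kappa$.

For $\Theta_{\kappa,\rho}$, split the last region according to Lemma 8. The clustered part contributes at most $e^{C\log^2n}$. The remainder contributes at most $e^{C\sqrt n-cn/2}\le1$. ∎

Taking $\mathcal F=\Theta$ and $A$ the whole space gives $\mathcal R(\Theta)\le\log N$. Together with (2), this proves all upper bounds in Theorem 1.

### 4.3 Proof of Theorem 2

Apply $\hat F$ to $OWO'$, with independent Haar matrices $O,O'$. The error guarantee is preserved, and the conditional law of $OWO'$ given $\lambda$ does not depend on $\Lambda$.

Fix $\Lambda$. Let $A$ be the set of $\lambda$ for which $d(\hat F,F(\Lambda))\le\varepsilon$ has conditional probability at least $1/2$. Let
$$\mathcal F=\{\Lambda'\in\Theta:d(F(\Lambda'),F(\Lambda))>2\varepsilon\}.$$
Then $P_\Lambda(A^c)\le2\delta$, and $P_{\Lambda'}(A)\le2\delta$ for every $\Lambda'\in\mathcal F$.

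If $\hat\Lambda\in\mathcal F$, then $f_\Lambda\le\sup_{\mathcal F}f_{\Lambda'}$. We may assume $\delta\le1$. By (3),
$$P_\Lambda(\hat\Lambda\in\mathcal F)\le2\delta+\int_A\sup_{\mathcal F}f_{\Lambda'}\,dP_1\le2\delta+N\sqrt{2\delta}\le4N\sqrt\delta.\qquad∎$$

## 5 Lower bounds

In Sec. 5.1 we recover logarithmically many moments, which also yields Corollary 3. In Sec. 5.2 we place information in a number of outliers of order $\sqrt n$.

### 5.1 Information in the moments

**Lemma 9.** *There are $t_0\in(0,1/(4\kappa)]$ and a function $\hat h$, computed from $\lambda$, such that*
$$P_\Lambda\Big(\sup_{[0,t_0]}|\hat h-h_\Lambda|>Cx/n\Big)\le e^{-x^2}$$
*for all $\Lambda\in\Theta_\kappa$ and $x\ge\sqrt{\log n}$.*

*Proof.* Let $\sigma_1,\dots,\sigma_n$ be the singular values of $W$, padded with zeros. Choose a constant $B$ with $\mathbb P(\|W\|>B\sqrt n)\le e^{-p}$, and set $t_0=\min\{1/(2B^2),1/(4\kappa)\}$. With the uniform probability measure on the sphere, define
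$$\Psi_t=\log\int_{S^{n-1}}e^{-\sum_j\beta_jv_j^2}\,dv,\qquad\beta_j=\tfrac t2\min(\sigma_j^2,B^2n)\le\tfrac n4 .$$

For a unit vector $v$, the vector $Wv$ is Gaussian with covariance $\Lambda$. Without truncation, $\mathbb Ee^{\Psi_t}$ would therefore equal $e^{-ph_\Lambda(t)/2}$, which is at least $e^{-p}$. Truncation increases it by at most a factor two.

Write $\langle\cdot\rangle$ for the tilted average on the sphere. Integration by parts along rotations gives
$$\langle v_j^2\rangle-\langle v_l^2\rangle=2(\beta_l-\beta_j)\langle v_j^2v_l^2\rangle .$$
Summing over $l$ yields $n\langle v_j^2\rangle-1\le\frac n2\langle v_j^2\rangle$, so $\langle v_j^2\rangle\le2/n$. Hence $|\partial\Psi_t/\partial\sigma_j|\le2tB/\sqrt n$, and $\Psi_t$ is a $C$-Lipschitz function of $Z$.

By Gaussian concentration, $\Psi_t$ has sub-Gaussian fluctuations of order one, and $|\log\mathbb Ee^{\Psi_t}-\mathbb E\Psi_t|\le C$. Put $\hat h(t)=-2\Psi_t/p$. Both $\hat h$ and $h_\Lambda$ are $C$-Lipschitz in $t$. A union bound over $n$ grid points completes the proof. ∎

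Let $\pi_\Lambda$ be the empirical law of $\Lambda$. Suppose $|h_\Lambda-h_{\Lambda'}|\le n^{-1/2}$ on $[0,t_0]$. This difference is holomorphic and bounded by $2$ for $|t|<1/(2\kappa)$. By the two-constants theorem it is at most $2n^{-\theta}$ for $|t|\le1/(4\kappa)$, with a constant $\theta\in(0,1/2]$. Its Taylor coefficients are, up to factors $\pm1/j$, the differences of the moments. Cauchy's estimate therefore gives
$$\Big|\int Q\,d(\pi_\Lambda-\pi_{\Lambda'})\Big|\le C^Kn^{-\theta}\le n^{-3\theta/4} \tag{18}$$
for every polynomial $Q$ of degree at most $K=\lfloor c\log n\rfloor$ with $|Q|\le1$ on $[1,\kappa]$, provided $c$ is small.

*Proof of Corollary 3.* Apply Theorem 2 to $F(\Lambda)=h_\Lambda\in C[0,t_0]$, using Lemma 9 with $x^2=6\log N$. This gives the first bound, and hence (18) for $\Lambda'=\hat\Lambda$. By Jackson's theorem, every $1$-Lipschitz function on $[1,\kappa]$ is within $C/K$ of a polynomial of degree $K$. The Wasserstein distance between $\pi_{\hat\Lambda}$ and $\pi_\Lambda$ is thus at most $C/\log n$, which is the second bound. ∎

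*The lower bound $c\log^2n$.* Let $T_j$ be the Chebyshev polynomials transferred to $[1,\kappa]$. Consider the probability densities $1+\sum_{j=1}^Kc_jT_j$ relative to the arcsine law, where each $c_j\in[0,1/K]$ is a multiple of $\Delta=n^{-\theta/2}$. The integral of $T_j$ is $c_j/2$. Replacing the measure by its $p$ quantiles changes this integral by at most $2K/p$.

For any two of the resulting spectra, the integrals of some $T_j$ differ by at least $\Delta/4$. By (18), their functions $h_\Lambda$ are more than $n^{-1/2}$ apart. Lemma 9 thus identifies the spectrum with probability tending to one. Fano's inequality gives
$$\mathcal I(\Theta_\kappa)\ge\tfrac12K\log\frac1{K\Delta}-\log2\ge c\log^2n$$
for every $\kappa>1$. By (2), $\Theta_{\kappa,\rho}$ contains $\Theta_{\kappa'}$ for some $\kappa'>1$, so the bound holds for that class too.

### 5.2 Information in the outliers

Let $\kappa>1+\sqrt\gamma$. In (A) take $\pi=\delta_1$ and put $g(y)=-m(y)$. Then $1/g(y)$ decreases to $1+\sqrt\gamma$ as $y\downarrow(1+\sqrt\gamma)^2$. Choose
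$$(1+\sqrt\gamma)^2<y_0<y_1<y_2$$
such that $1<1/g<\kappa$ on $J=[y_1,y_2]$.

Let $k=\lfloor\alpha\sqrt n\rfloor$, with a small constant $\alpha\le1$. The constants $C,C_1$ below do not depend on $\alpha$. Write $z_j\in\mathbb R^n$ for the rows of $Z$, and put
$$H_0=\frac1n\sum_{j>k}z_jz_j^T,\qquad g_n(y)=\frac1n\,\mathbb E\operatorname{tr}\big(y-\min(H_0,y_0)\big)^{-1}.$$
Then $g_n\to g$ uniformly on $J$. By the Gaussian Poincaré inequality, the trace has bounded variance.

Choose $Y_1,\dots,Y_k$ independently and uniformly in $J$. Set $\Lambda_j=1/g_n(Y_j)$ for $j\le k$, and $\Lambda_j=1$ otherwise. After ordering, this defines a prior on $\Theta_\kappa$. Write
$$S=\frac1nW^TW=H+\frac{\Lambda_1}nz_1z_1^T .$$
Here $H$, $Y_1$ and $z_1$ are independent. With probability tending to one, $\|H_0\|\le y_0$ and $\|H\|\le C$. We work on that event.

Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $H$. The matrix $H-H_0$ is positive semidefinite of rank at most $k$. By interlacing, $\mu_{k+1}\le y_0$, and for $y\in J$,
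$$\Big|\sum_{l>k}\frac1{y-\mu_l}-\operatorname{tr}(y-H_0)^{-1}\Big|\le Ck .$$

For the other eigenvalues, Boole's identity shows that the set where $|\sum_{l\le k}(y-\mu_l)^{-1}|>\sqrt n$ has measure $2k/\sqrt n$. The set where $\sum_{l\le k}(y-\mu_l)^{-2}>n$ has measure at most $4k/\sqrt n$. To see this, remove the $n^{-1/2}$-neighbourhoods of the $\mu_l$ and apply Markov's inequality to the remainder.

Thus, with probability at least $1-6\alpha/|J|-o(1)$, the resolvent $G=(Y_1-H)^{-1}$ satisfies
$$|\operatorname{tr}G-ng_n(Y_1)|\le C\sqrt n,\qquad\operatorname{tr}G^2\le Cn.$$
Given $G$, the variable $z_1^TGz_1$ has mean $\operatorname{tr}G$ and variance $2\operatorname{tr}G^2$. Hence, for small $\alpha$, with probability at least $3/4$,
$$|1-\Lambda_1z_1^TGz_1/n|\le C/\sqrt n .$$
Now
$$(Y_1-S)\,Gz_1=(1-\Lambda_1z_1^TGz_1/n)\,z_1,\qquad|Gz_1|\ge|z_1|/C.$$
So $S$ has an eigenvalue within $C_1/\sqrt n$ of $Y_1$. It is among the $k$ largest, because all others are at most $y_0$.

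We have found a set, determined by $\lambda$ and of length at most $2C_1\alpha$, that contains $Y_1$ with probability at least $3/4$. It contains an independent copy of $Y_1$ with probability at most $2C_1\alpha/|J|$. By data processing,
$$I(Y_1;\lambda)\ge\frac34\log\frac{|J|}{2C_1\alpha}-\log2\ge1$$
when $\alpha$ is small. By symmetry the same holds for every $Y_j$. Since the $Y_j$ are independent,
$$\mathcal I(\Theta_\kappa)\ge I(Y_1,\dots,Y_k;\lambda)\ge\sum_{j\le k}I(Y_j;\lambda)\ge k\ge c\sqrt n .$$
This completes the proof of Theorem 1. ∎

## 6 Summary

The eigenvalues of a real Wishart matrix carry information of order $\log^2n$ about a bounded population spectrum without outliers, and of order $\sqrt n$ once outliers are allowed. The first order is attained by about $\log n$ moments, each known to about $\log n$ digits. The second is attained by about $\sqrt n$ separately resolved outliers.

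The same scales govern exact inference. By Theorem 1 and Markov's inequality, the log-likelihood ratio $\log(f_{\hat\Lambda}/f_\Lambda)$ exceeds $\log N+x$ with probability at most $e^{-x}$, although $p$ parameters are fitted. By Theorem 2, the maximizer of James's likelihood serves for all spectral functionals at once.

We have not determined the order at the critical value $\kappa=1+\sqrt\gamma$, nor the leading constants. We make no claim about the cost of computing $\hat\Lambda$.

## References

1. A. T. James, Ann. Math. Statist. 31:151, 1960.
2. R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.
3. C. Recher, M. Kieburg, T. Guhr and M. R. Zirnbauer, *Supersymmetry approach to Wishart correlation matrices: Exact results*, arXiv:1012.1234.
4. B. Clarke and A. Barron, J. Statist. Plann. Inference 41:37, 1994.
5. J. Baik, G. Ben Arous and S. Péché, Ann. Probab. 33:1643, 2005.
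6. J. Baik and J. W. Silverstein, J. Multivariate Anal. 97:1382, 2006.
7. A. Onatski, M. Moreira and M. Hallin, Ann. Statist. 41:1204, 2013.
8. N. El Karoui, Ann. Statist. 36:2757, 2008.
9. O. Ledoit and M. Wolf, J. Multivariate Anal. 139:360, 2015.
10. W. Kong and G. Valiant, Ann. Statist. 45:2218, 2017.
11. J. Acharya, H. Das, A. Orlitsky and A. T. Suresh, arXiv:1611.02960.
12. Y. Han and K. Shiragur, arXiv:2004.03166.
13. Yu. M. Shtarkov, Probl. Inf. Transm. 23:175, 1987.
14. B. Collins, A. Guionnet and E. Maurel-Segala, arXiv:math/0608193.
15. I. P. Goulden, M. Guay-Paquet and J. Novak, arXiv:1107.1015.
16. J. Novak, *On the complex asymptotics of the HCIZ and BGW integrals*, arXiv:2006.04304.
17. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.
18. J. W. Silverstein, J. Multivariate Anal. 55:331, 1995.
19. J. W. Silverstein and S.-I. Choi, J. Multivariate Anal. 54:295, 1995.
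20. Z. D. Bai and J. W. Silverstein, Ann. Probab. 26:316, 1998.
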